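# The closure of test functions in Morrey spaces by a single truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almeida and Samko proved that the closure of $C_0^\infty(\mathbb R^n)$ in the Morrey space $L^{p,\lambda}$ is described by three vanishing conditions. We give a short proof that estimates no translation, convolution or averaging operator in the Morrey norm. We truncate the function once, in support and in height, and then apply Hölder's inequality. The same argument covers $0<p<1$, and for $p\ge1$ it gives the exact distance from any Morrey function to $C_0^\infty$.

## 1. The theorem and earlier work

Let $1\le p<\infty$ and $0\le\lambda<n$. For $f\in L^p_{\rm loc}(\mathbb R^n)$ put

$$
m_f(x,r)=r^{-\lambda}\int_{B(x,r)}|f|^p,
\qquad
A_N(f)=\sup_{x\in\mathbb R^n}\int_{B(x,1)\setminus B(0,N)}|f|^p .
$$

The Morrey space $L^{p,\lambda}$ consists of those $f$ for which

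$$
\|f\|_{p,\lambda}^p=\sup_{x\in\mathbb R^n,\ r>0}m_f(x,r)<\infty .
$$

Let $V$, written $V^{(*)}_{0,\infty}L^{p,\lambda}$ in [1], be the set of $f\in L^{p,\lambda}$ that satisfy

$$
\lim_{r\to0}\ \sup_x m_f(x,r)=0, \tag{$V_0$}
$$

$$
\lim_{r\to\infty}\ \sup_x m_f(x,r)=0, \tag{$V_\infty$}
$$

$$
\lim_{N\to\infty}A_N(f)=0. \tag{$V^*$}
$$

**Theorem 1** (Almeida–Samko [1, Theorem 5.3 and Corollary 5.4]). *Let $1\le p<\infty$.*

*(a) If $0\le\lambda<n$, every $f\in V$ is a limit in $L^{p,\lambda}$ of functions in $C_0^\infty$.*

*(b) If $0<\lambda<n$, every such limit belongs to $V$. Hence $V$ is the closure of $C_0^\infty$ in $L^{p,\lambda}$.*

Corollary 5.4 of [1] is stated for $\lambda=0$ as well, but that case must be excluded from (b). When $\lambda=0$, the limit in $(V_\infty)$ equals $\|f\|_p^p$. Thus $V=\{0\}$, whereas the closure of $C_0^\infty$ is $L^p$. See also [7, Remark 1.2].

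### Earlier proofs

Almeida and Samko first cut $f$ off outside a large ball. In a second argument they show that translations of $f$ are continuous in the Morrey norm [1, Theorem 4.3]. They then deduce, following Zorko [9], that mollifications converge in that norm.

A closely related description of the closure was given earlier by Yuan, Sickel and Yang [8, Lemma 2.33]. They note that their restriction $p\ge1$ enters through the construction of smooth approximations [8, Remark 2.34].

Yamaguchi [7, Theorem 1.1] determined the distance to $C_0^\infty$ up to a constant factor, in generalized Morrey spaces. His proof uses a cutoff followed by direct estimates for mollifiers on balls.

Aydoğdu, Gogatishvili, Sawano and Takesako [2, Section 6] treat the closure in Morrey spaces through a general characterization for Banach lattices [2, Theorem 3.7]. That characterization rests on uniformly bounded dyadic averaging operators.

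### What is new

The contribution of this note is the proof of Theorem 1 in Section 2. It removes the analysis of a smoothing operator in the Morrey norm and replaces it by the choice of one number, a truncation height. Section 3 compares the proofs. Section 4 gives two by-products: the range $0<p<1$, and the constant $1$ in Yamaguchi's estimate for the spaces $L^{p,\lambda}$.

The individual ingredients are classical. The division of radii into three ranges and the covering by unit balls appear in [1], as does the embedding (2) below. Approximation of vanishing Morrey functions by bounded functions, on bounded domains, goes back to Chiarenza and Franciosi [3, Lemma 1.1]. Closed subspaces of Morrey spaces are studied through truncations and absolute continuity of the norm in [4, 6].

None of these results is assumed here. We use only dominated convergence, Hölder's inequality, and the density of $C_0^\infty$ in the Lebesgue space $L^q$ for $1\le q<\infty$.

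## 2. Proof of Theorem 1

Write $v_n=|B(0,1)|$.

**Proof of (a).** Let $f\in V$ and $\varepsilon>0$. By $(V_0)$ and $(V_\infty)$ there are $0<a<b$ such that $m_f(x,r)\le\varepsilon$ for all $x$ and all $r\notin[a,b]$. Fix $L$ such that a ball of radius $b$ can be covered by $L$ unit balls. Choose first $N$, by $(V^*)$, and then $k$, by dominated convergence on $B(0,N)$, so that

$$
L\,A_N(f)+\int_{\{|y|<N,\ |f(y)|>k\}}|f|^p\ \le\ \varepsilon a^\lambda . \tag{1}
$$

Set

$$
g=f\,\chi_{\{|y|<N,\ |f(y)|\le k\}} .
$$

If $r\notin[a,b]$, then $m_{f-g}(x,r)\le\varepsilon$ because $|f-g|\le|f|$. If $r\in[a,b]$, the two terms on the left of (1) bound the parts of $\int_{B(x,r)}|f-g|^p$ outside and inside $B(0,N)$, respectively. So in this case $m_{f-g}(x,r)\le\varepsilon a^\lambda r^{-\lambda}\le\varepsilon$ too. Therefore $\|f-g\|_{p,\lambda}^p\le\varepsilon$.

Now let $q=np/(n-\lambda)$. Hölder's inequality gives $\int_B|h|^p\le|B|^{\lambda/n}\|h\|_q^p$ for every ball $B$ and every $h\in L^q$. That is,

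$$
\|h\|_{p,\lambda}^p\le v_n^{\lambda/n}\,\|h\|_q^p . \tag{2}
$$

The function $g$ is bounded and has bounded support, so it lies in $L^q$ and is an $L^q$-limit of functions in $C_0^\infty$. By (2), these functions also converge to $g$ in $L^{p,\lambda}$. Since $\varepsilon$ was arbitrary, (a) follows. ∎

**Proof of (b).** Let $f$ be in the closure of $C_0^\infty$ and let $\varepsilon>0$. Take $\varphi\in C_0^\infty$ with $\|f-\varphi\|_{p,\lambda}^p\le\varepsilon$. Since $|f|^p\le2^p(|f-\varphi|^p+|\varphi|^p)$,

$$
\sup_x m_f(x,r)\le 2^p\varepsilon+2^p\min\bigl\{v_n\|\varphi\|_\infty^p\,r^{n-\lambda},\ \|\varphi\|_p^p\,r^{-\lambda}\bigr\}.
$$

The minimum tends to $0$ both as $r\to0$ and as $r\to\infty$, because $0<\lambda<n$. Also, $A_N(f)=A_N(f-\varphi)\le\varepsilon$ once $B(0,N)$ contains the support of $\varphi$. Since $\varepsilon$ was arbitrary, $f\in V$. ∎

## 3. Comparison with the earlier proofs

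The three hypotheses concern only the size of $|f|$. The error made by mollifying $f$ is not pointwise bounded by $|f|$, so the hypotheses do not apply to it directly. A proof by mollification has to recover control of this error on small balls, uniformly in the mollification parameter.

The error made by truncating $f$ is pointwise bounded by $|f|$, so that work disappears. Cutting the height adds one term to (1), within the estimate that is needed anyway to cut the support. The truncated function lies in $L^q$, and smoothing it is then a fact about Lebesgue spaces.

The table lists what the approximation statement requires in the two direct proofs [1, 7] and in ours.

| | Almeida–Samko [1] | Yamaguchi [7] | Section 2 |
|---|---|---|---|
| Estimates that divide the balls into classes | two: cutoff and translation | two: cutoff and mollifier | one |
| Continuity of translations in the Morrey norm | Theorem 4.3 | not used | not used |
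| Morrey estimates for convolutions | derivation of (5.1) | Lemmas 2.2 and 2.3 | none |
| Approximation fact taken from Lebesgue spaces | continuity of translations | convergence of mollifiers | density of $C_0^\infty$ |

The facts in the last row are textbook results of the same depth, so the saving does not come from quoting a stronger theorem.

## 4. Two by-products

### Exponents below one

**Proposition 2.** *Theorem 1 also holds for $0<p<1$, where $\|\cdot\|_{p,\lambda}$ is a quasi-norm.*

*Proof.* We check that the proof in Section 2 still applies. The inequality $|u+v|^p\le2^p(|u|^p+|v|^p)$ holds for all $p>0$ and replaces the triangle inequality. Hölder's inequality is used with the exponent $q/p=n/(n-\lambda)\ge1$, which does not depend on $p$.

It remains to approximate $g$ in $L^q$ when $q<1$. Choose $\varphi_j\in C_0^\infty(B(0,N))$ converging to $g$ in $L^1$. Since $B(0,N)$ has finite measure, they also converge to $g$ in $L^q$. ∎

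### The exact distance to $C_0^\infty$

For $f\in L^{p,\lambda}$ define

$$
D(f)=\max\Bigl\{\limsup_{r\to0}\,\sup_x m_f(x,r),\ \ \limsup_{r\to\infty}\,\sup_x m_f(x,r),\ \ \sup_{r>0}\,\limsup_{|x|\to\infty}m_f(x,r)\Bigr\}.
$$

For $1\le p<\infty$ and $0<\lambda<n$, Yamaguchi's theorem [7, Theorem 1.1] gives

$$
D(f)^{1/p}\le\operatorname{dist}(f,C_0^\infty)\le C\,D(f)^{1/p}.
$$

Truncation loses no constant, and it shows that one can take $C=1$. Isometric formulas of this kind were obtained by Perfekt [5] in an abstract duality framework. The proof below is direct and includes $p=1$.

**Theorem 3.** *Let $1\le p<\infty$ and $0<\lambda<n$. For every $f\in L^{p,\lambda}$,*

$$
\inf_{\varphi\in C_0^\infty}\|f-\varphi\|_{p,\lambda}=D(f)^{1/p}.
$$

*Proof.* Each map $f\mapsto m_f(x,r)^{1/p}$ is a seminorm bounded by $\|f\|_{p,\lambda}$, so the same is true of $D^{1/p}$. For $\varphi\in C_0^\infty$ we have $m_\varphi(x,r)\le C_\varphi\min\{r^{n-\lambda},r^{-\lambda}\}$, and $m_\varphi(x,r)=0$ when $r$ is fixed and $|x|$ is large. Thus $D(\varphi)=0$, and

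$$
D(f)^{1/p}\le D(f-\varphi)^{1/p}\le\|f-\varphi\|_{p,\lambda}.
$$

For the reverse inequality, let $t>D(f)$ and $\theta>1$. Choose $0<a<b$ such that $m_f(x,r)\le t$ for all $x$ and all $r\notin[a,b]$. Let $S$ be the finite set of integer powers of $\theta$ in $[a,\theta b]$. Choose $\rho>0$ such that $m_f(x,s)\le t$ whenever $s\in S$ and $|x|\ge\rho$.

For each $r\in[a,b]$ there is $s\in S$ with $r\le s\le\theta r$, and then $m_f(x,r)\le\theta^\lambda m_f(x,s)$. Hence

$$
m_f(x,r)\le\theta^\lambda t\qquad\text{whenever } r\notin[a,b]\ \text{ or }\ |x|\ge\rho. \tag{3}
$$

Take $N\ge\rho+b$ and choose $k$ so that

$$
\int_{\{|y|<N,\ |f(y)|>k\}}|f|^p\le t\,a^\lambda .
$$

Define $g$ as in Section 2. On the balls in (3) we have $m_{f-g}\le m_f\le\theta^\lambda t$. Every other ball lies in $B(0,N)$ and has radius at least $a$, so on it $m_{f-g}\le t$ by the choice of $k$. Therefore $\|f-g\|_{p,\lambda}^p\le\theta^\lambda t$.

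By (2), $g$ lies in the closure of $C_0^\infty$. Letting $\theta\downarrow1$ and $t\downarrow D(f)$ completes the proof. ∎

## References

Statement numbers refer to the arXiv versions where these are listed.

[1] A. Almeida and S. Samko, *Approximation in Morrey spaces*, J. Funct. Anal. 272 (2017), 2392–2411. arXiv:1607.04442.

[2] A. Aydoğdu, A. Gogatishvili, Y. Sawano and D. Takesako, *Compact sets in Banach lattices over spaces of homogeneous type*, arXiv:2609.26153 (2026).

[3] F. Chiarenza and M. Franciosi, *A generalization of a theorem by C. Miranda*, Ann. Mat. Pura Appl. (4) 161 (1992), 285–297.

[4] D. I. Hakim and Y. Sawano, *Interpolation of generalized Morrey spaces*, Rev. Mat. Complut. 29 (2016), 295–340.

[5] K.-M. Perfekt, *Duality and distance formulas in spaces defined by means of oscillation*, Ark. Mat. 51 (2013), 345–361. arXiv:1110.6766.

[6] Y. Sawano and H. Tanaka, *The Fatou property of block spaces*, arXiv:1404.2688 (2014).

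[7] S. Yamaguchi, *The distance in Morrey spaces to $C^\infty_{\rm comp}$*, arXiv:2501.17620 (2025).

[8] W. Yuan, W. Sickel and D. Yang, *Interpolation of Morrey–Campanato and related smoothness spaces*, Sci. China Math. 58 (2015), 1835–1908. arXiv:1406.0906.

[9] C. T. Zorko, *Morrey space*, Proc. Amer. Math. Soc. 98 (1986), 586–592.
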